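\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\I{\mathcal{I}}
\def\IT{\mathfrak{I}(T)}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\def\classsize{\frac{|\GL_d(\Fq)|}{\prod_{f\in S(\I)}c_f(\Phi_\I(f))}}

\title[Counting linear transformations by deleting a row]{Counting linear transformations with given invariant factors by deleting a row}
\author{Claude}
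\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a subspace of a finite-dimensional vector space $V$ over $\mathbb{F}_q$. A theorem of Ram counts the linear transformations $T:W\to V$ whose maximal invariant subspace and invariant factors are prescribed. Its proof rests on the formula for the number of reachable pairs of matrices, which has been established by means of cell decompositions, canonical forms or $q$-binomial summations. We prove the theorem directly by deleting one row from the matrix of $T$. This gives a recurrence with two terms, and the theorem follows on taking out their common factor. The formula for reachable pairs becomes a corollary.
\end{abstract}
\maketitle

\section{Introduction}
Write $\Fq$ for the field with $q$ elements and $M_{n,k}(\Fq)$ for the set of $n\times k$ matrices over $\Fq$. For $k\leq n$, let $I_{n,k}$ consist of the first $k$ columns of the $n\times n$ identity matrix. If $B\in M_{n,k}(\Fq)$, then the top $k\times k$ minor of $xI_{n,k}-B$ is nonzero. The Smith normal form of $xI_{n,k}-B$ over $\Fq[x]$ therefore has $k$ monic diagonal entries $p_1\mid p_2\mid\cdots\mid p_k$, called its invariant factors. This paper concerns the number of matrices $B$ for which these polynomials are prescribed.

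For $k=n$ this number is the size of a conjugacy class, and it is given by a classical formula of Philip Hall. At the other extreme, when $k<n$ and every $p_i$ equals $1$, the number is
\begin{equation}
\label{eq:simple}
\prod_{i=1}^{k}(q^n-q^i).
\end{equation}
In the language of control theory, \eqref{eq:simple} counts reachable pairs of matrices or, dually, zero kernel pairs. Ram \cite[Thm.~3.6]{Ram2017} solved the general problem, in a refined form where the maximal invariant subspace is also prescribed. His proof reduces the problem to the two extreme cases by using a structure theorem of Gohberg, Kaashoek and van Schagen \cite[Thm.~III.1.2]{GKS} and a factorization of determinantal divisors. Both extreme cases are then quoted.

Most of the work thus lies in \eqref{eq:simple}, which has several proofs. Koci\k{e}cki and Przy\l{}uski \cite{KP} treated $n-k\leq 2$. Le Bruyn and Reineke \cite{LR} obtained an equivalent point count for the moduli space of controllable systems by Harder--Narasimhan methods, and they derived a matching cell decomposition from a canonical form. Lieb, Jordan and Helmke \cite{LJH} also proved \eqref{eq:simple} geometrically. Ram \cite{Ram2016} gave an elementary proof, which counts subspaces by their intersection with a fixed subspace and solves the resulting recurrence with the $q$-Vandermonde identity. Arora, Ram and Venkateswarlu \cite{ARV} add one column at a time, using Brunovsk\'y's canonical form and a count of coprime polynomials. Arora and Ram \cite{AR} count flags to find the size of every similarity class of maps defined on a subspace. Their formula, which is applied in the recent paper \cite{Ram2026}, yields \eqref{eq:simple} and Ram's theorem once a sum over partitions has been evaluated with Durfee squares.

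We give a direct proof of Ram's theorem, stated below as Theorem~\ref{th:main}, in which none of these tools is needed. The proof comes from one observation (Lemma~\ref{lem:row}). When $k<n$, the last row of $xI_{n,k}-B$ is constant. If it is zero, it can be deleted. If it is not, it can be deleted together with one column after a change of basis. Neither deletion affects the invariant subspaces or the nonunit invariant factors. The two alternatives give the two terms of a recurrence, and the structure theorem and \eqref{eq:simple} are proved along the way.

Section~\ref{sec:prelim} fixes notation and recalls the classical square case, with a proof for completeness. Section~\ref{sec:main} contains the new argument. In Section~\ref{sec:pairs} we recover the enumeration of matrix pairs by reachability. The only results we assume are those of textbook linear algebra, including the Smith and rational canonical forms.

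\section{Notation and the square case}
\label{sec:prelim}
We keep the notation of \cite{Ram2017}. By a tuple of invariant factors we mean a tuple $\I=(p_1,\ldots,p_k)$ of monic polynomials over $\Fq$, each dividing the next. Put $\deg\I=\deg(p_1\cdots p_k)$, and let $S(\I)$ be the set of monic irreducible divisors of $p_1\cdots p_k$. For $f\in S(\I)$, the nonzero exponents of $f$ in $p_k,\ldots,p_1$ form a partition, denoted $\Phi_\I(f)$.

If $\lambda=(\lambda_1,\lambda_2,\ldots)$ is a partition with conjugate $\lambda'$, let $m_i$ be the number of its parts equal to $i$, and let
$$
h_i=\lambda_1'+\cdots+\lambda_i'=\sum_t\min(i,\lambda_t).
$$
For an irreducible polynomial $f$, set
$$
c_f(\lambda):=\prod_{i\geq1}\prod_{j=1}^{m_i}\left(Q^{h_i}-Q^{h_i-j}\right),\qquad\text{where } Q=q^{\deg f}.
$$
Empty products equal $1$, and $|\GL_0(\Fq)|=1$.

The next result is Hall's formula \cite[Eq.~1.107]{Stanley}, which is quoted in both \cite{Ram2017} and \cite{AR}. The argument we give for it is standard; compare \cite[Ch.~II, (1.6)]{Macdonald} and, for abelian groups, \cite{HR}.

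\begin{proposition}[Hall]
\label{prop:hall}
Let $U$ be a $d$-dimensional vector space over $\Fq$ and let $\I$ be a tuple of invariant factors with $\deg\I=d$. The number of operators on $U$ whose nonunit invariant factors are the nonunit entries of $\I$ is
$$
\classsize.
$$
\end{proposition}
\begin{proof}
By the rational canonical form, these operators make up one conjugacy class. The stabilizer of a member is isomorphic to the automorphism group of the module $\bigoplus_i\Fq[x]/(p_i)$. Splitting this module into primary components, we need only show that $M=\bigoplus_t\Fq[x]/(f^{\lambda_t})$ has $c_f(\lambda)$ automorphisms.

An endomorphism of $M$ sends the generator $e_t$ of each summand to an arbitrary element killed by $f^{\lambda_t}$. Since $f^i$ kills exactly $Q^{h_i}$ elements, there are $\prod_iQ^{m_ih_i}$ endomorphisms. As $M$ is finite and $f$ acts nilpotently, an endomorphism is invertible if and only if it is invertible on $M/fM$. In this quotient the image of $e_t$ is a combination of those $e_s$ with $\lambda_s\leq\lambda_t$. For a uniformly random endomorphism, all these coefficients are independent and uniform in the field $\Fq[x]/(f)$. The induced matrix is thus block triangular with diagonal blocks of sizes $m_i$, and it is invertible with probability $\prod_i\prod_{j=1}^{m_i}(1-Q^{-j})$. Multiplying by the number of endomorphisms gives $c_f(\lambda)$.
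\end{proof}

\section{Counting maps defined on a subspace by deleting a row}
\label{sec:main}
In this section $U\subseteq W\subseteq V$ are vector spaces over $\Fq$ of dimensions $d,k,n$, where $0\leq d\leq k\leq n$. We write $L(W,V)$ for the set of linear maps from $W$ to $V$.

\begin{definition}
Let $B$ be the matrix of $T\in L(W,V)$ with respect to a basis of $W$ and an extension of it to a basis of $V$. The $k$-tuple $\I_T$ of \emph{invariant factors} of $T$ is the tuple of invariant factors of $xI_{n,k}-B$.
\end{definition}

Here $I_{n,k}$ is the matrix of the inclusion of $W$ in $V$. Another choice of bases therefore multiplies $xI_{n,k}-B$ on each side by an invertible constant matrix, and leaves $\I_T$ unchanged.

A subspace $Z\subseteq W$ is $T$-invariant if $TZ\subseteq Z$. The sum of all such subspaces is the maximal $T$-invariant subspace, denoted $\IT$. We borrow the following term from \cite{AR}.

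\begin{definition}
The \emph{operator part} of $T$ is the operator on $\IT$ obtained by restricting $T$. Thus $T$ has operator part $R\in L(U,U)$ precisely when $\IT=U$ and $T$ agrees with $R$ on $U$.
\end{definition}

\begin{lemma}
\label{lem:row}
Let $H$ be a hyperplane of $V$ containing $W$. Given $T\in L(W,V)$, put $W'=T^{-1}(H)$ and let $T'\in L(W',H)$ be the restriction of $T$. Then $T$ and $T'$ have the same operator part and the same nonunit invariant factors.
\end{lemma}
\begin{proof}
If $Z$ is $T$-invariant, then $TZ\subseteq Z\subseteq H$, so $Z\subseteq W'$. Hence $T$ and $T'$ have the same invariant subspaces, and so the same operator part.

Choose a basis of $W'$ and extend it successively to bases of $W$, $H$ and $V$. Let $B$ and $B'$ be the matrices of $T$ and $T'$. Since $k<n$, the last row of $I_{n,k}$ is zero. According as $W'=W$ or $\dim W'=k-1$, the matrix $xI_{n,k}-B$ is therefore
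$$
\begin{bmatrix} xI_{n-1,k}-B'\\ 0\end{bmatrix}
\qquad\text{or}\qquad
\begin{bmatrix} xI_{n-1,k-1}-B' & *\\ 0 & c\end{bmatrix},
$$
where $c$ is a nonzero constant. In the first case, the zero row has no effect on the invariant factors. In the second, adding polynomial multiples of the last row to the others clears the entries marked $*$, after which $c$ contributes only an invariant factor equal to $1$.
\end{proof}

The first consequence is the result of \cite[Thm.~III.1.2]{GKS} that is quoted in \cite{Ram2017}.

\begin{corollary}
\label{cor:factors}
Every $T\in L(W,V)$ has the same nonunit invariant factors as its operator part.
\end{corollary}
\begin{proof}
If $W=V$, then $T$ is its own operator part. Otherwise, apply Lemma~\ref{lem:row} and induction on $n$.
\end{proof}

The same induction counts the maps with a given operator part.

\begin{proposition}
\label{prop:count}
For each $R\in L(U,U)$, the number of $T\in L(W,V)$ with operator part $R$ is
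$$
P(n,k):=\prod_{i=d+1}^{k}(q^n-q^i).
$$
\end{proposition}
\begin{proof}
Keep $U$ and $R$ fixed and use induction on $n$. If $k=d$, there is exactly one such map, and the product is empty. If $d<k=n$, there is none because $\IT=V\neq U$, and the last factor of the product is zero.

Now suppose $d<k<n$, and fix a hyperplane $H$ of $V$ containing $W$. We sort the maps $T$ by the composite
$$
\varphi:W\xrightarrow{\ T\ }V\longrightarrow V/H.
$$
If $T$ has operator part $R$, then $\varphi$ vanishes on $U$, which leaves $q^{k-d}$ possibilities for $\varphi$. Fix one of them, and note that $W'=T^{-1}(H)=\ker\varphi$ contains $U$. By Lemma~\ref{lem:row}, the map $T$ has operator part $R$ if and only if its restriction $T'\in L(W',H)$ does.

If $\varphi=0$, then $W'=W$, and there are $P(n-1,k)$ such maps by induction. If $\varphi\neq0$, fix $w\in W\setminus W'$. To specify $T$ is then to specify $T'\in L(W',H)$ and, independently, a vector $Tw$ in the coset $\varphi(w)$ of $H$. There are $P(n-1,k-1)$ admissible choices for $T'$ and $q^{n-1}$ choices for $Tw$.

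Since $P(n-1,k)=(q^{n-1}-q^k)P(n-1,k-1)$, the total is
\begin{align*}
&P(n-1,k)+(q^{k-d}-1)\,q^{n-1}P(n-1,k-1)\\
&\qquad=q^{k-d}(q^{n-1}-q^d)\,P(n-1,k-1)\\
&\qquad=\prod_{i=d}^{k-1}q\,(q^{n-1}-q^i)=P(n,k).\qedhere
\end{align*}
\end{proof}

As in \cite{Ram2017}, let $N(V,W,U;\I)$ be the number of $T\in L(W,V)$ with $\IT=U$ and $\I_T=\I$. We can now prove the main theorem of that paper.

\begin{theorem}[Ram]
\label{th:main}
Let $U\subseteq W\subseteq V$ be vector spaces over $\Fq$ of dimensions $d,k,n$. For every $k$-tuple $\I$ of invariant factors with $\deg\I=d$,
$$
N(V,W,U;\I)=\classsize\prod_{i=d+1}^{k}(q^n-q^i).
$$
\end{theorem}
\begin{proof}
A $k$-tuple of invariant factors is determined by its nonunit entries. By Corollary~\ref{cor:factors}, we are therefore counting the maps whose operator part is one of the operators on $U$ enumerated in Proposition~\ref{prop:hall}. By Proposition~\ref{prop:count}, each of these operators arises from exactly $P(n,k)$ maps.
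\end{proof}

\begin{remark}
Restricting $T$ to a smaller domain is a familiar device. The passage from $T:W\to V$ to $T^{-1}(W)\to W$ underlies \cite[Sec.~III.1]{GKS} and \cite{AR}, and the recurrence of \cite{Ram2016} restricts $T$ to $W\cap TW$. Lemma~\ref{lem:row} is a codimension one version of the first of these reductions. In the earlier reductions the new domain may have many different dimensions, and this produces the $q$-binomial sums of \cite{AR,Ram2016}. With a hyperplane in place of $W$, only two dimensions can occur. The count then proceeds like the classical one in which matrices of full column rank are sorted by their last row.
\end{remark}

Letting $U$ vary answers the question with which we began \cite[Thm.~3.8]{Ram2017}. We write $\qbin{k}{d}$ for the number of $d$-dimensional subspaces of $\Fq^k$.

\begin{corollary}
Let $\I$ be a $k$-tuple of invariant factors with $\deg\I=d\leq k$. The number of $B\in M_{n,k}(\Fq)$ for which $xI_{n,k}-B$ has invariant factors $\I$ is
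$$
\qbin{k}{d}\classsize\prod_{i=d+1}^{k}(q^n-q^i).
$$
\end{corollary}
\begin{proof}
If $\I_T=\I$, then by Corollary~\ref{cor:factors} the characteristic polynomial of the operator part of $T$ has degree $d$. Hence $\dim\IT=d$, and we may sum Theorem~\ref{th:main} over the $d$-dimensional subspaces $U$ of $W$.
\end{proof}

The case $d=0$ is \eqref{eq:simple}.

\section{Reachable pairs of matrices}
\label{sec:pairs}
Suppose $1\leq k<n$. The reachability subspace of a pair $(A,B)\in M_{k,k}(\Fq)\times M_{k,n-k}(\Fq)$ is the column space of
$$
\mathcal{C}(A,B):=\begin{bmatrix}B&AB&\cdots&A^{k-1}B\end{bmatrix},
$$
and the pair is reachable when this subspace is all of $\Fq^k$. The following result is due to Lieb, Jordan and Helmke \cite{LJH}. We translate it into a statement about linear maps as in \cite[Sec.~4]{Ram2017}. The case $r=k$ was an input there, whereas here it is proved along with the others.

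\begin{theorem}
For $0\leq r\leq k$, exactly
$$
\qbin{k}{r}\,q^{(k-r)^2}\prod_{i=k-r+1}^{k}(q^n-q^i)
$$
pairs $(A,B)$ have a reachability subspace of dimension $r$. In particular, \eqref{eq:simple} is the number of reachable pairs.
\end{theorem}
\begin{proof}
Take $W=\Fq^k$ and $V=W\oplus\Fq^{n-k}$. The rule $Tw=(A^{\top}w,B^{\top}w)$ gives a bijection between pairs $(A,B)$ and maps $T\in L(W,V)$. A subspace $Z\subseteq W$ is $T$-invariant if and only if $A^{\top}Z\subseteq Z$ and $B^{\top}Z=0$. Hence
$$
\IT=\bigcap_{i\geq0}\ker\left(B^{\top}(A^{\top})^i\right)=\ker\mathcal{C}(A,B)^{\top},
$$
where the second equality follows from the Cayley--Hamilton theorem. Thus $\rank\mathcal{C}(A,B)=r$ if and only if $\dim\IT=k-r$. There are $\qbin{k}{r}$ choices for a subspace of this dimension and $q^{(k-r)^2}$ operators on each. Proposition~\ref{prop:count} supplies the remaining factor.
\end{proof}

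\end{document}
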